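\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Cone restriction under a compact group]{The cone restriction problem under an arbitrary compact group of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed subgroup of $O(n)$ whose orbits on the unit sphere have minimal dimension $m\ge1$. We prove $L^p\to L^q$ extension estimates for $G$-invariant functions on the truncated cone and on the sphere. Their range depends only on $n$ and $m$, and is strictly larger than the range of the restriction conjecture. For the cone we obtain the exact range, endpoints included, when $q\ge2(n+m+1)/(n+m-1)$, and in particular for all $p\le2$. The recently announced restriction theorem for the sphere, used as a black box, then allows us to determine the exact range for all exponents.
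\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$. The extension operators of the truncated cone and of the sphere are
\[
\mathcal Cf(t,x)=\int_{1\le|\xi|\le2}e^{i(x\cdot\xi+t|\xi|)}f(\xi)\frac{d\xi}{|\xi|},
\qquad
Ef(x)=\int_{\Sp}e^{ix\cdot\xi}f(\xi)\,d\sigma(\xi).
\]
For a closed subgroup $G\subset O(n)$ and $1\le p,q\le\infty$, we study the estimates
\begin{align}
\|\mathcal Cf\|_{L^q(\R^{1+n})}&\lesssim\|f\|_p\quad\text{for all $G$-invariant }f,\label{cone}\\
\|Ef\|_{L^q(\R^n)}&\lesssim\|f\|_p\quad\text{for all $G$-invariant }f.\label{sphere}
\end{align}

\subsection{Previous results}
Without symmetry, the conjectured range for both operators is
\begin{equation}\label{classical}
q>\frac{2n}{n-1},\qquad \frac{n+1}{q}\le\frac{n-1}{p'}.
\end{equation}
For the cone this was proved by Barcel\'o \cite{Ba} for $n=2$, Wolff \cite{Wo} for $n=3$, and Ou and Wang \cite{OW} for $n=4$. Nicola \cite{Ni} showed that the conjecture for the sphere implies the one for the cone.

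In October 2026, OpenAI \cite{OAI} announced a proof of the local smoothing conjecture in all dimensions. Through the Bochner--Riesz conjecture and Tao's theorem \cite{Ta}, it gives
\begin{equation}\tag{R}\label{R}
\|Ef\|_{L^q(\R^n)}\lesssim\|f\|_{L^q(\Sp)}\quad\text{for all $f$ and all }q>\tfrac{2n}{n-1}.
\end{equation}
The boundary line of \eqref{classical} is treated in the preprint \cite{Ch}. So the remaining question for symmetric functions is which estimates hold \emph{outside} \eqref{classical}. To our knowledge, sharp larger ranges were known in two cases.

\begin{itemize}
\item For $G=O(n)$, Shao \cite{Sh} proved the cone conjecture, and proved \eqref{cone} for $q>2n/(n-1)$, $q\ge p'$. See \cite{MZZ} for a version with mixed radial and angular norms.
\item For $G=O(k)\times O(n-k)$ with $2\le k\le n-2$, Mandel and Oliveira e Silva \cite{MO} found the range of \eqref{sphere} for $p\le2$. Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS} recently found it for all $p$. The case of more blocks was proposed in \cite{MO}.
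\end{itemize}
These proofs use Bessel functions to reduce to one or two variables. No such reduction is available for a general group.

\subsection{The new result}
Put $m=\min_{\omega\in\Sp}\dim(G\omega)$ and assume $m\ge1$. Define
\[
q_0=\frac{2n}{n-1}\ \le\ q_1=\frac{2(n+m+1)}{n+m-1}\ \le\ q_2=\frac{2(m+1)}{m},
\]
\[
D(p,q)=n-1-\frac{n-m-1}{p}-\frac{n+m+1}{q}.
\]

\begin{theorem}\label{main}
Let $G\subset O(n)$ be any closed subgroup with $m\ge1$. Consider the conditions
\begin{equation}\label{range}
q>q_0,\qquad q\ge p',\qquad D(p,q)\ge0,\qquad (p,q)\ne(q_2',q_2).
\end{equation}
\begin{enumerate}
\item[(a)] The cone estimate \eqref{cone} implies \eqref{range}.
\item[(b)] If \eqref{range} holds and $q\ge q_1$, then \eqref{cone} and \eqref{sphere} hold.
\item[(c)] Given \eqref{R}, both estimates hold in the whole range \eqref{range}.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are unconditional, and they settle \eqref{cone} completely for $p\le2$. The preprint \cite{OAI} enters only in (c), and only through the statement \eqref{R}. For the sphere, \eqref{range} is also necessary when $q\ge p'$. We make no claim about the sphere when $q<p'$.

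The case $m=n-1$ is Shao's range. For $G=O(k)\times O(n-k)$ we have $m=\min(k,n-k)-1$, and \eqref{range} is the range of \cite{KLOS}, where \eqref{R} is not needed. New cases include:
\begin{itemize}
\item $O(n_1)\times\dots\times O(n_k)$ with all $n_i\ge2$, where $m=\min n_i-1$;
\item $O(d)$ acting diagonally on $(\R^d)^N$, where $m=d-1$;
\item unit scalars acting on $\C^N$ or $\mathbb H^N$, where $m=1$ or $m=3$.
\end{itemize}
Thus a single circle of symmetries can already enlarge the range.

By scaling and Littlewood--Paley theory, (b) also gives the sharp Strichartz estimate for $G$-invariant data when $1\le m\le n-2$:
\[
\|e^{it\sqrt{-\Delta}}u_0\|_{L^q(\R^{1+n})}\lesssim\|u_0\|_{\dot H^{n/2-(n+1)/q}},\qquad q_1\le q<\infty .
\]

\subsection{Method}
The main difficulty is caustics: the Fourier transform of an orbit need not decay like $|x|^{-m/2}$. In Section \ref{sec:edge} we show that the caustics of one orbit occupy only boundedly many short segments of each wave packet. A majority vote among the orbits then selects segments that serve for all of $f$ at once. This gives the line $q=p'$. The iteration borrows the smooth pruning of wave packets from \cite{GMW} and is in the spirit of Wolff's two-ends argument. For an earlier use of o-minimality in oscillatory integrals, see \cite{BGZZ}.

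In Section \ref{sec:bil} we prove a bilinear estimate at $(2,q_1)$ with a power gain. As in \cite{WW}, we combine refined decoupling with an $L^2$ bound and an incidence estimate. Section \ref{sec:suff} uses the gain and the Whitney decomposition of \cite{TVV} to reach the line $D=0$.

Implicit constants may depend on $G$, on the exponents, and on auxiliary parameters $\eps,J,M$. The exponent $M$ can always be taken arbitrarily large.

\section{Preliminaries}

\subsection{Orbits}
Let $\mathfrak g$ be the Lie algebra of $G$, with the operator norm, and let $\nu$ be the Haar probability measure. Let $1/2\le|x|\le1$. The map $X\mapsto Xx$ on $\mathfrak g$ has rank at least $m$, so by compactness its $m$-th singular value is $\gtrsim1$. Hence $\{X:|X|\le1,\ |Xx|\le\kappa\}$ has measure $O(\kappa^m)$. Fix a small $c>0$. Covering $G$ by $O(1)$ small balls gives, for $\mathcal A\subset G$:
\begin{equation}\label{orbit}
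\text{if $|Xgx|\lesssim\kappa$ whenever $g,e^Xg\in\mathcal A$ and $|X|\le c$, then $\nu(\mathcal A)\lesssim\kappa^m$.}
\end{equation}
Since $e^Xx-x=Xx+O(|X||Xx|)$, it follows that $\nu\{g:|gx-y|\le\kappa\}\lesssim\kappa^m$. Averaging over $G$, we get for invariant $f$ and any cap $\tau$ of radius $O(\delta)$
\begin{equation}\label{cap}
\int_\tau|f|^p\,d\sigma\lesssim\delta^m\|f\|_p^p .
\end{equation}

\subsection{Rescaling}
Fix a small $\delta_0=\delta_0(G)$ and let $\delta\le\delta_0$. A \emph{$\delta$-bump} is a smooth function $a$ on $\Sp$, supported within $\delta/2$ of a centre $e_a$, with $|\nabla^ja|\lesssim_j\delta^{-j}$. Let $\tau_a$ be the cap of radius $10\delta$ about $e_a$.

In coordinates with $e_a=e_n$, write $\xi=(\delta\eta,1-\delta^2h(\eta))$, where
\[
h(\eta)=h_\delta(\eta)=\delta^{-2}\bigl(1-\sqrt{1-\delta^2|\eta|^2}\bigr)=\tfrac12|\eta|^2+O(\delta^2).
\]
The substitution $(y,t)=(\delta x',-\delta^2x_n)$ turns $E$ into
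\[
\mathcal E_\delta g(y,t)=\int_{|\eta|\le1}e^{i(y\cdot\eta+th(\eta))}g(\eta)\,d\eta .
\]
An $L^p\to L^q$ bound for $\mathcal E_\delta$ corresponds to one for $E$ on the cap with the extra factor $\delta^{(n-1)/p'-(n+1)/q}$. The ball $|x|\le r\delta^{-2}$ is mapped into the slab $|t|\le r$.

\subsection{Two lemmas on definable families}
``Definable'' refers to the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets. It contains the semialgebraic sets, analytic functions restricted to compact boxes, and the group $G$. We use the following standard facts.
\begin{itemize}
\item Definable choice, $C^1$ cell decomposition, triangulation and Hardt's triviality theorem hold. The sets of a definable family have boundedly many components, and these are path connected \cite{vdD}.
\item In a definable family of subsets of a fixed ball, those of dimension at most $j$ have uniformly bounded $j$-dimensional volume \cite{YC}.
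\item Stokes' formula holds for compact subanalytic chains \cite{Pa}.
\end{itemize}
In the next two lemmas the constants depend on the family but not on its member. The first is a form of Yomdin's quantitative Sard theorem \cite{YC}.

\begin{lemma}\label{sard}
Let $W\subset\R^d$ and $\phi:W\to\R$ range over a definable family. Then $\phi(W)$ is a union of $O(1)$ points and open intervals $I$. On each $I$ there is a $C^1$ map $c:I\to W$ with $\phi(c(s))=s$, all of whose coordinates are monotone.

In particular, suppose that $\phi$ is $C^1$ near $W$, that $\operatorname{diam}W\lesssim\ell$, and that $|(\phi\circ c)'|\le\Lambda|c'|$ for all $C^1$ curves $c$ in $W$. Then each $|I|\lesssim\Lambda\ell$.
\end{lemma}

\begin{proof}
Choose a definable section $c$ of $\phi$. By cell decomposition, its domain splits into $O(1)$ points and intervals on which $c$ is $C^1$ and each $c_j'$ has constant sign. For the last claim, $|I|\le\Lambda\int_I|c'|\le\Lambda d\operatorname{diam}W$.
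\end{proof}

The second is a non-stationary phase lemma that needs no upper bound on the phase. The proof is by steepest descent.

\begin{lemma}\label{nonstat}
Let $K\ge2$ and $U=\{w\in\C^m:|\Re w|\le2,\ |\Im w|\le1/K\}$. Let $\phi$ range over a definable family of functions that are holomorphic near $U$ and real at real points. If $|\nabla\phi|\ge K^2$ on $U$, then for smooth $a$ supported in the open unit ball,
\[
\Bigl|\int_{\R^m}e^{i\phi}a\,du\Bigr|\lesssim K^{-M}\|a\|_{C^{M+1}} .
\]
\end{lemma}

\begin{proof}
Normalize $\|a\|_{C^{M+1}}=1$. Let $B=\{u\in\R^m:|u|\le3/2\}$ and
\[
P=U\cap\{\Im\phi\ge0\},\qquad P'=P\cap\bigl(\{\Im\phi\ge K\}\cup\{|\Re w|\ge1\}\bigr).
\]
Flow $B$ along the unit gradient field of $\Im\phi$ for time $1/K$. The flow stays in $P$, the boundary $\partial B$ stays in $P'$, and $\Im\phi$ increases from $0$ to at least $K$. Thus $[B]=0$ in $H_m(P,P')$.

By Hardt's theorem, the triples $(P,P',B)$ are images of finitely many triangulated triples under a definable family of homeomorphisms. Solving the homology relation once in each model gives $B=\partial\Sigma+\Sigma'$. Here $\Sigma$ is an $(m+1)$-chain in $P$ and $\Sigma'$ is an $m$-chain in $P'$. Each has $O(1)$ simplices, taken from a definable family, with bounded coefficients. So both have mass $O(1)$.

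Put $\tilde a(u+iv)=\sum_{|\alpha|\le M}\partial^\alpha a(u)(iv)^\alpha/\alpha!$. On $U$ we have $|\tilde a|\lesssim1$ and $|\bar\partial\tilde a|\lesssim K^{-M}$, and $\tilde a=0$ where $|\Re w|\ge1$. The form $\vartheta=e^{i\phi}\tilde a\,dw_1\wedge\dots\wedge dw_m$ therefore satisfies $|d\vartheta|\lesssim K^{-M}$ on $P$ and $|\vartheta|\lesssim e^{-K}$ on $P'$. Now use $\int_B\vartheta=\int_\Sigma d\vartheta+\int_{\Sigma'}\vartheta$.
\end{proof}

\section{The line $q=p'$}\label{sec:edge}

\begin{proposition}\label{edge}
If $q>q_2$, $a$ is a $\delta$-bump and $f$ is $G$-invariant, then
\[
\|E(af)\|_{L^q(\R^n)}\lesssim\delta^{-2/q}\|f\|_{L^{q'}(\tau_a)} .
\]
\end{proposition}

\subsection{Reduction}
Choose $X_1,\dots,X_m\in\mathfrak g$ of norm $O(1)$ such that the vectors $X_ie_a$ are orthonormal. Take coordinates with $e_a=e_n$ and $X_ie_n=e_i$. For $(u,v)\in\R^m\times\R^{n-1-m}$ put
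\[
\xi(u,v)=\exp\Bigl(\delta\sum_iu_iX_i\Bigr)\bigl(0,\delta v,\sqrt{1-\delta^2|v|^2}\bigr),
\]
\[
\Gamma=\bigl(\delta^{-1}\xi',\,\delta^{-2}(1-\xi_n)\bigr)=(\gamma,h(\gamma)).
\]
The map $\Gamma$ is jointly analytic in $(u,v,\delta,X_1,\dots,X_m)$, including at $\delta=0$. For complex $|u|\le4$ and real $|v|\le4$, it is $O(\delta)$-close, with all derivatives, to $(u,v,(u\cdot u+|v|^2)/2)$. We count $\delta$ and the $X_i$ among the parameters of all definable families below, so the constants are uniform in them.

By invariance, $f(\xi(u,v))=b(v)$ does not depend on $u$. In this section $x=(y,t)$ denotes the rescaled variable. We must show that $\|F\|_q\lesssim\|b\|_{q'}$ for
\[
F(x)=\iint e^{ix\cdot\Gamma(u,v)}A(u,v)b(v)\,du\,dv .
\]
Here $A$ has bounded derivatives, and $A$ and $b$ are supported in unit balls.

\begin{lemma}\label{split}
Let $\|b\|_1=1$. Fix an integer $J\ge10$, let $K$ be a large integer, and put $\rho=K^J$. There is a function $H$ with
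\[
\|F-H\|_\infty\lesssim K^{3m}\rho^{-m/2},\qquad\|H\|_2^2\lesssim K^{2nm}\rho\,\|b\|_2^2 .
\]
\end{lemma}

This implies the proposition. Take $J$ large, and for small $\lambda$ choose $K$ so that $\lambda$ is comparable to a large constant times $K^{3m}\rho^{-m/2}$. Chebyshev's inequality gives
\[
|\{|F|>\lambda\}|\lesssim\lambda^{-2}K^{2nm}\rho\,\|b\|_2^2\lesssim\lambda^{-q}\|b\|_2^2,
\]
since $q>2+2/m$. As $|F|\lesssim1$, this holds for all $\lambda>0$. By homogeneity,
\[
\lambda^q|\{|F|>\lambda\}|\lesssim\|b\|_1^{q-2}\|b\|_2^2
\]
for all $b$. This is restricted weak type $(q',q)$ for every $q>q_2$, and Marcinkiewicz interpolation gives the strong type. It remains to prove Lemma \ref{split}.

\subsection{A first approximation}
Put $R=\rho^m$ and $\mathbf n=\partial_{u_1}^2\Gamma=e_n+O(\delta)$. Fix $0\le\beta\in C_c^\infty(-1,1)$ with $\int\beta=1$. We call a pair $\alpha=(v,s)$, $|s|<1$, a \emph{leaf}. Give the leaves the probability measure $d\pi=|b(v)|\beta(s)\,dv\,ds$. For a cutoff $c(u,v)$ define
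\[
\phi_x^\alpha(u)=x\cdot\Bigl(\Gamma+\frac sR\mathbf n\Bigr)(u,v),\qquad
F[c](x)=\iiint e^{i\phi_x^\alpha(u)}Ac\,du\;b(v)\beta(s)\,dv\,ds .
\]
The map $(u,v,s)\mapsto\Gamma+s\mathbf n$ is a diffeomorphism with Jacobian $\approx1$. By Plancherel's theorem,
\begin{equation}\label{planch}
\|F[c]\|_2^2\lesssim R\iint|Acb|^2\,du\,dv .
\end{equation}
We claim also that
\begin{equation}\label{vdc}
\|F-F[1]\|_\infty\lesssim R^{-1/2}=\rho^{-m/2}.
\end{equation}
Indeed, the difference is the integral defining $F$ with the extra factor $1-\check\beta(\partial_{u_1}^2\phi/R)$, where $\phi=x\cdot\Gamma$ and $\check\beta(z)=\int e^{isz}\beta(s)\,ds$. Fix all variables except $u_1$. For $j\in\mathbb Z$, definability shows that the set where $2^j\le|\partial_{u_1}^2\phi|/R<2^{j+1}$ is a union of $O(1)$ intervals on which $\partial_{u_1}^2\phi$ is monotone. There the extra factor has supremum and variation $O(\min(1,2^j))$. Van der Corput's lemma bounds the contribution by $O((2^jR)^{-1/2}\min(1,2^j))$. Summing in $j$ proves \eqref{vdc}.

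\subsection{Pruning at one scale}
Let $\rho\le r\le R$. Tile the $(u,v)$-space by cubes $\tau$ of side $r^{-1/2}$, and consider those for which $2\tau$ meets the unit ball. Let $(u_\tau,v_\tau)$ be the centre of $\tau$, let $\eta_\tau=\gamma(u_\tau,v_\tau)$, and put
\[
\Pi_\tau(\kappa)=\{(\zeta,\zeta_n):|\zeta|\le r^{-1/2},\ |\zeta_n-\nabla h(\eta_\tau)\cdot\zeta|\le\kappa\}.
\]

\begin{lemma}\label{prune}
There are functions $\psi_\tau$ on $\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] $|\psi_\tau|\lesssim1$, and $\psi_\tau$ has Fourier support in $\Pi_\tau(K/r)$.
\item[(ii)] $\|\psi_\tau U\|_2^2\lesssim_CK^{-1+2n/J}\|U\|_2^2$ whenever $U$ has Fourier support in a translate of $C\Pi_\tau(1/r)$.
\item[(iii)] If each $c_\tau$ is supported in $2\tau$ and $|\nabla^jc_\tau|\lesssim_jr^{j/2}$, then everywhere
\[
\sum_\tau|1-\psi_\tau|\,|F[c_\tau]|\lesssim K^{3m}r^{-m/2}.
\]
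\end{enumerate}
\end{lemma}

\begin{proof}
For each $\tau$ use the coordinates $(y_\tau,t)$, where $y_\tau=y+t\nabla h(\eta_\tau)$. In these coordinates tile $\R^n$ by \emph{tubes} $T$ of dimensions $r^{1/2}\times\dots\times r^{1/2}\times r$, with centres $x_T=(y_T,t_T)$. Cut each tube into $K$ \emph{segments} of length $r/K$. Let $T_\tau(x)$ be the tube containing $x$. Put
\[
\mathcal U=\{w\in\C^m:|\Re w|\le3,\ |\Im w|\le r^{-1/2}\},\qquad\ell=K^3r^{-1/2}.
\]

\emph{Step 1: active leaves.} Fix $\tau$, a tube $T$ of $\tau$, and a leaf $\alpha=(v,s)$ with $|v-v_\tau|\le nr^{-1/2}$. Other leaves do not contribute to $F[c_\tau]$, and we call them inactive. Define
\[
Q(w)=h(\gamma(w,v))-h(\eta_\tau)-\nabla h(\eta_\tau)\cdot(\gamma(w,v)-\eta_\tau).
\]
For real $u$ we have $Q(u)\approx|u-u_\tau|^2+|v-v_\tau|^2$. On $\mathcal U$ we have $|\nabla Q(w)|\lesssim|w-u_\tau|+r^{-1/2}$. Hence the set
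\[
\Omega=\{w\in\mathcal U:\Re Q(w)\le\ell^2\}
\]
has diameter $O(\ell)$. For $x=(y,t)\in T$,
\begin{equation}\label{phase}
\phi_x^\alpha=\phi_{x_T}^\alpha+(t-t_T)Q+e_x,\qquad|\nabla e_x|\lesssim r^{1/2}\text{ on }\mathcal U .
\end{equation}
Indeed, up to a constant, $e_x=\Delta y_\tau\cdot\gamma+(s/R)(x-x_T)\cdot\mathbf n$, where $|\Delta y_\tau|\lesssim r^{1/2}$ and $|x-x_T|\lesssim R$.

Call $\alpha$ \emph{active on $T$} if there is $w_0\in\mathcal U$ with
\[
|w_0-u_\tau|\le3nr^{-1/2},\qquad|\nabla\phi^\alpha_{x_T}(w_0)|\le2K^2r^{1/2}.
\]
In that case choose such a point $w_0=w_0(T,\alpha)$ definably.

If $\alpha$ is inactive and $x\in T$, then \eqref{phase} gives $|\nabla\phi_x^\alpha|\ge K^2r^{1/2}$ on $\mathcal U\cap\{|w-u_\tau|\le3nr^{-1/2}\}$. After substituting $u=u_\tau+nr^{-1/2}u'$, Lemma \ref{nonstat} shows that the $u$-integral in $F[c_\tau](x)$ is $O(K^{-M})$. For an active leaf that integral is trivially $O(r^{-m/2})$. Thus
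\begin{equation}\label{active}
|F[c_\tau](x)|\lesssim r^{-m/2}\pi\{\alpha\text{ active on }T\}+K^{-M},\qquad x\in T .
\end{equation}

Now put
\[
Z(x,\alpha)=\{w\in\mathcal U:|\nabla\phi_x^\alpha(w)|\le3K^2r^{1/2}\}.
\]
This set does not depend on $\tau$. If $\alpha$ is active on $T$, then $w_0\in Z(x,\alpha)$ for all $x\in T$, by \eqref{phase}. Call $x\in T$ \emph{exceptional for $(T,\alpha)$} if the component of $Z(x,\alpha)$ containing $w_0$ is not contained in $\Omega$.

\emph{Step 2: the exceptional points for $(T,\alpha)$ lie in at most $C_1=O(1)$ segments.} Let $x$ be exceptional. Since $Q(w_0)=O(1/r)$, there is a path in $Z(x,\alpha)\cap\Omega$ from $w_0$ to a point $w_1$ with $\Re Q(w_1)=\ell^2$. By Lemma \ref{sard}, the image of $Z(x,\alpha)\cap\Omega$ under $\Re\phi_x^\alpha$ has measure $O(K^2r^{1/2}\ell)=O(K^5)$. The image of the path is an interval, so
\[
|\Re\phi_x^\alpha(w_1)-\Re\phi_x^\alpha(w_0)|\lesssim K^5 .
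\]
Inserting \eqref{phase} gives
\begin{equation}\label{time}
(t-t_T)\ell^2=\Re\phi^\alpha_{x_T}(w_0)-\Re\phi^\alpha_{x_T}(w_1)+O(K^5).
\end{equation}
Also by \eqref{phase}, the point $w_1$ lies in
\[
W=\{w\in\mathcal U:\Re Q=\ell^2,\ |\nabla\phi^\alpha_{x_T}+\theta\nabla Q|\le4K^2r^{1/2}\text{ for some }\theta\in\R\},
\]
which does not depend on $x$. Along a $C^1$ curve $c$ in $W$ we have $\Re(\nabla Q\cdot c')=0$, and so $|(\Re\phi^\alpha_{x_T}\circ c)'|\le4K^2r^{1/2}|c'|$. By Lemma \ref{sard}, $\Re\phi^\alpha_{x_T}(W)$ is covered by $O(1)$ intervals of length $O(K^5)$. By \eqref{time}, $t$ lies in $O(1)$ fixed intervals of length $O(K^5\ell^{-2})=O(r/K)$. This proves Step 2.

\emph{Step 3: for fixed $x$ and $\alpha$, there are $O(K^{3m})$ cubes $\tau$ such that $\alpha$ is active on $T_\tau(x)$ and $x$ is not exceptional.} For such a $\tau$, the point $u_\tau$ is within $O(r^{-1/2})$ of a component of $Z(x,\alpha)$ of diameter $O(\ell)$. There are $O(1)$ components, so there are $O((\ell r^{1/2})^m)=O(K^{3m})$ choices of $u_\tau$. There are $O(1)$ choices of $v_\tau$.

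\emph{Step 4: the vote.} Say that a leaf $\alpha$ active on $T$ votes for a segment $S\subset T$ if $S$ contains an exceptional point for $(T,\alpha)$. \emph{Keep} $S$ if its voters have more than half of the $\pi$-measure of the leaves active on $T$. By Step 2, each tube has at most $2C_1$ kept segments. If $x\in T$ is not in a kept segment, then
\[
\pi\{\alpha\text{ active on }T\}\le2\pi\{\alpha\text{ active on }T:\ x\text{ is not exceptional for }(T,\alpha)\}.
\]
Sum this over $\tau$, using \eqref{active}, Step 3 and $r\le K^{mJ}$. We obtain
\begin{equation}\label{good}
\sum_{\tau:\ x\text{ is in no kept segment of }\tau}|F[c_\tau](x)|\lesssim K^{3m}r^{-m/2}.
\end{equation}

\emph{Step 5: the cutoffs.} Let $L=K^{1/J}$, and let $Y_\tau$ be the union of the concentric $L$-fold dilates of the kept segments of $\tau$. Let $k_\tau$ be a Schwartz function of integral $1$, adapted to a segment centred at the origin, with Fourier support in $\Pi_\tau(K/r)$. Put $\psi_\tau=1_{Y_\tau}*k_\tau$. Then (i) holds.

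On kept segments $|1-\psi_\tau|\lesssim L^{-M}$. Also $\sum_\tau|F[c_\tau]|\lesssim1$ trivially. Together with \eqref{good}, this gives (iii).

The set $Y_\tau$ has density $O(L^{2n}/K)$ in every translate of a tube. Since $|\psi_\tau|^2\lesssim1_{Y_\tau}*|k_\tau|$, we get $\int_T|\psi_\tau|^2\lesssim L^{2n}K^{-1}|T|$. For $U$ as in (ii), the Plancherel--P\'olya inequality gives $\sum_T|T|\sup_T|U|^2\lesssim\|U\|_2^2$. This proves (ii).
\end{proof}

\subsection{Proof of Lemma \ref{split}}
Let $N=(m-1)J$ and $r_j=\rho K^j$, so that $r_N=R$. If $m=1$, take $H=F[1]$. Otherwise, for $1\le j\le N$, let $\tau_j$ range over the cubes at scale $r_j$. Let $\chi_{\tau_j}$ be a smooth partition of unity on the unit ball subordinate to the $2\tau_j$, and let $\psi_{\tau_j}$ be given by Lemma \ref{prune}. Define
\[
H=\sum_{\tau_1,\dots,\tau_N}\psi_{\tau_1}\cdots\psi_{\tau_N}F[\chi_{\tau_1}\cdots\chi_{\tau_N}].
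\]
Telescoping $1-\prod_j\psi_{\tau_j}$, starting from the largest cubes, gives
\[
F[1]-H=\sum_{j=1}^N\ \sum_{\tau_1,\dots,\tau_j}\psi_{\tau_1}\cdots\psi_{\tau_{j-1}}(1-\psi_{\tau_j})F[\chi_{\tau_1}\cdots\chi_{\tau_j}].
\]
For each $\tau_j$, only $O(1)$ choices of $\tau_1,\dots,\tau_{j-1}$ give a nonzero product $\chi_{\tau_1}\cdots\chi_{\tau_j}$. Each such product is admissible in (iii) at scale $r_j$. With \eqref{vdc}, this gives the bound for $\|F-H\|_\infty$.

For the $L^2$ bound, put $U_{\tau_1\dots\tau_N}=F[\chi_{\tau_1}\cdots\chi_{\tau_N}]$ and
\[
U_{\tau_1\dots\tau_{j-1}}=\sum_{\tau_j}\psi_{\tau_j}U_{\tau_1\dots\tau_j},
\]
so that $H=U_\emptyset$. By downward induction, $U_{\tau_1\dots\tau_j}$ has Fourier support in $\Gamma(u_{\tau_j},v_{\tau_j})+C\Pi_{\tau_j}(1/r_j)$. Indeed, multiplication by $\psi_{\tau_j}$ replaces $1/r_j$ by $K/r_j=1/r_{j-1}$. If $2\tau_j$ meets $2\tau_{j-1}$, the resulting box lies in the box for $\tau_{j-1}$, with a larger $C$. These boxes have bounded overlap as $\tau_j$ varies. So by (ii),
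\[
\|U_{\tau_1\dots\tau_{j-1}}\|_2^2\lesssim K^{-1+2n/J}\sum_{\tau_j}\|U_{\tau_1\dots\tau_j}\|_2^2 .
\]
Iterating and using \eqref{planch}, we get
\[
\|H\|_2^2\lesssim K^{-N+2nN/J}R\,\|b\|_2^2\le K^{2nm}\rho\,\|b\|_2^2 .
\]
This proves Lemma \ref{split} and Proposition \ref{edge}. \qed

\section{A bilinear estimate with a power gain}\label{sec:bil}

A \emph{Whitney family} $\mathcal W_\delta$ is a family of pairs $(a_1,a_2)$ of $\delta$-bumps with $5\delta\le|e_{a_1}-e_{a_2}|\le15\delta$, such that each point lies in $\tau_{a_1}\cup\tau_{a_2}$ for $O(1)$ pairs. For $r=1,2,4,\dots$ we now put $R=r\delta^{-2}$. Let $A_r=\{R/2<|x|\le R\}$ for $r\ge2$, and $A_1=\{|x|\le\delta^{-2}\}$.

Let $\mathbf B(p,q,\theta)$ be the statement that
\[
\Bigl(\sum_{\mathcal W_\delta}\int_{A_r}|E(a_1f_1)E(a_2f_2)|^{q/2}\Bigr)^{2/q}\lesssim r^\theta\delta^{2D(p,q)}\|f_1\|_p\|f_2\|_p
\]
for all $\delta$, $r$, $\mathcal W_\delta$ and all invariant $f_1,f_2$. When $p\le q$, it follows from the linear estimate
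\begin{equation}\label{linear}
\|E(af)\|_{L^q(|x|\le R)}\lesssim r^{\theta/2}\delta^{\frac{n-1}{p'}-\frac{n+1}q}\|f\|_{L^p(\tau_a)} .
\end{equation}
To see this, apply Cauchy--Schwarz and note that, by \eqref{cap},
\[
\Bigl(\sum_a\|f\|_{L^p(\tau_a)}^q\Bigr)^{1/q}\lesssim\delta^{m(1/p-1/q)}\|f\|_p .
\]
The Hausdorff--Young inequality on each slice $t=\text{const}$ gives \eqref{linear} with $\theta=2/q$ for $q'\le p\le q$. Thus
\begin{equation}\label{trivial}
\mathbf B(p,q,2/q)\text{ holds whenever }q'\le p\le q .
\end{equation}

\begin{proposition}\label{bil}
$\mathbf B(2,q_1,-c)$ holds for some $c>0$.
\end{proposition}

Note that $D(2,q_1)=0$. By \eqref{trivial} we may assume that $r$ is large. Fix a small $\eps>0$ and put
\[
L=r^\eps,\qquad\kappa=LR^{-1/2},\qquad\text{so that}\quad\kappa/\delta=Lr^{-1/2}.
\]

\subsection{An invariant measure on lines}
Write oriented lines as $l=(\omega,z)=\{z+t\omega:t\in\R\}$, with $\omega\in\Sp$ and $z\perp\omega$. Fix a nonzero radial $\chi\ge0$, smooth and supported in the unit ball. Put $\chi_\omega(\xi)=\chi(R^{1/2}(\xi-\omega))$ and
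\[
Vf(\omega,z)=\int f(\xi)\chi_\omega(\xi)e^{iRz\cdot\xi}\,d\sigma(\xi).
\]
By Plancherel's theorem on $\omega^\perp$,
\[
\int|Vf|^2\,dz=(2\pi/R)^{n-1}\int|f|^2\chi_\omega^2\,(\xi\cdot\omega)^{-1}\,d\sigma(\xi).
\]
So $V$ is an isometry into $L^2(c_R\,dz\,d\omega)$ for some $c_R\approx R^{3(n-1)/2}$, and $f=V^*Vf$. The measure $d\mu_f=c_R|Vf|^2dz\,d\omega$ has mass $\|f\|_2^2$. It is $G$-invariant if $f$ is.

For a $\delta$-bump $a$ and $|x|\le1$, put
\[
\mathcal L_a(x)=\{l:|\omega-e_a|\le\delta,\ \dist(x,l)\le\kappa\},\qquad I_a(f)=\int_{\tau_a}|f|^2\,d\sigma .
\]

We use the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite[Theorem 4.2]{GIOW} in the following standard form. Let $q_*=2(n+1)/(n-1)$. A \emph{packet of size $\lambda$} is a function $g_T(\eta)=e^{-iy_0\cdot\eta}\zeta(\eta)$, where $\zeta$ is supported within $O(r^{-1/2})$ of a point $\eta_0$ and $|\nabla^j\zeta|\lesssim_j\lambda r^{(n-1)/4+j/2}$. Its \emph{axis} is the line $y+t\nabla h(\eta_0)=y_0$. Let $B$ be a ball of radius $r$ centred in the slab $|t|\le r$. Let $\mathbb T$ be a family of packets of size $\lambda$ with axes within $r$ of $B$, such that each unit ball contains $O(1)$ of the points $(r^{1/2}\eta_0,r^{-1/2}y_0)$. If each point of $Y\subset B$ is within $r^{1/2+\eps/2}$ of at most $P$ axes, then
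\begin{equation}\label{RD}
\int_Y\Bigl|\sum_{\mathbb T}\mathcal E_\delta g_T\Bigr|^{q_*}\lesssim r^{C\eps}(P+r^{-M})^{\frac2{n-1}}\lambda^{q_*}\,\#\mathbb T .
\end{equation}
(In \cite{GIOW} the $L^{q_*}$ norms of the pieces are assumed comparable. Here they are $O(\lambda)$, and dyadic pigeonholing reduces to that case. The term $r^{-M}$ accounts for tails.)

\begin{lemma}\label{refined}
For $Y\subset\{|x|\le1\}$,
\[
\int_{RY}|E(af)|^{q_*}\lesssim r^{C\eps}\Bigl(\sup_{x\in Y}\mu_f(\mathcal L_a(x))+r^{-M}I_a(f)\Bigr)^{\frac2{n-1}}I_a(f).
\]
\end{lemma}

\begin{proof}
We have $af=c_R\iint Vf(\omega,z)\,a\chi_\omega e^{-iRz\cdot\xi}\,dz\,d\omega$. Only $\omega$ within $R^{-1/2}$ of the support of $a$ contribute, and those lines have mass at most $I_a(f)$. By non-stationary phase, the lines with $|z|>4$ contribute $O(R^{-M}I_a(f)^{1/2})$ to $E(af)$ on the ball of radius $R$.

Divide the remaining lines into cells $T$ of diameter $O(R^{-1/2})$ with $R^{-1/2}$-separated centres. Apply the $L^2$-normalized rescaling, which introduces no power of $\delta$ at the exponents $(2,q_*)$. By Cauchy--Schwarz, the integral over $T$ becomes a packet of size $\mu_f(T)^{1/2}$. In the slab, its axis is within $O(r^{1/2})$ of the image of $Rl$, for each $l\in T$.

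Cover the slab by boundedly overlapping balls $B$ of radius $r$, and put
\[
I_B=\sum_T\mu_f(T)\bigl(1+r^{-1}\dist(B,\text{axis of }T)\bigr)^{-10n}.
\]
Then $\sum_BI_B\lesssim I_a(f)$. The packets with axis farther than $r$ from $B$ contribute $O(r^{-M}I_B^{q_*/2})$ to the integral over $B$. So do those with $\mu_f(T)\le r^{-M'}I_B$, if $M'$ is large.

The other packets fall into $O(\log r)$ classes with $\mu_f(T)\approx\lambda^2$. For each class, $\lambda^2\#\mathbb T\lesssim I_B$. If the axis of $T$ is within $r^{1/2+\eps/2}$ of the image of $Rx$, then $T\subset\mathcal L_a(x)$. So we can take $\lambda^2P\lesssim\sup_Y\mu_f(\mathcal L_a(x))$. Since $q_*=2+4/(n-1)$, applying \eqref{RD} and summing over $B$ proves the lemma.
\end{proof}

We also use the Mizohata--Takeuchi inequality for radial weights, due to Barcel\'o, Ruiz and Vega \cite{BRV} and to Carbery and Soria \cite{CS}. It states that $\int|Eg|^2w\lesssim(\sup_l\int_lw)\|g\|_2^2$ for radial $w\ge0$ and all $g\in L^2(\Sp)$. If $\mathcal J\subset[0,1]$, a line at distance $d$ from the origin meets $\{|x|\in\mathcal J\}$ in length $\lesssim\int_{\mathcal J}|s-d|^{-1/2}ds\lesssim|\mathcal J|^{1/2}$. Hence
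\begin{equation}\label{radial}
\int_{|x|\in R\mathcal J}|E(af)|^2\lesssim R\,|\mathcal J|^{1/2}I_a(f).
\end{equation}

\subsection{Horizontal lines}
Call $l=(\omega,z)$ \emph{horizontal} if $|z|\le4$ and
\begin{equation}\label{hor}
|z\cdot X\omega|\le\kappa\bigl(|Xz|+|X\omega|+\kappa|X|\bigr)\quad\text{for all }X\in\mathfrak g .
\end{equation}
This condition is $G$-invariant. It says that $l$ is almost orthogonal to the orbits. Let $\mu_f^\sharp$ be the restriction of $\mu_f$ to the horizontal lines.

\begin{lemma}\label{horizontal}
If $f$ is invariant and $|x|\le1$, then $(\mu_f-\mu_f^\sharp)(\mathcal L_a(x))\lesssim r^{-M}I_a(f)$.
\end{lemma}

\begin{proof}
Suppose $X$ violates \eqref{hor}. Normalize it so that $R^{1/2}(|Xz|+|X\omega|)+|X|=1$. Then $R|z\cdot X\omega|\ge L$. By invariance of $f$ and $\sigma$, with $\beta$ as in Section \ref{sec:edge},
\[
Vf(\omega,z)=\int f(\xi)\int\beta(s)\chi_\omega(e^{sX}\xi)e^{iRz\cdot e^{sX}\xi}\,ds\,d\sigma(\xi).
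\]
Only $|\xi-\omega|\le2R^{-1/2}$ contributes. For such $\xi$ and $|s|\le1$, both $|X\xi|$ and $|e^{sX}\xi-\omega|$ are $O(R^{-1/2})$. So the amplitude has bounded $s$-derivatives. Since $X$ is antisymmetric, the derivative of the phase is
\[
Rz\cdot X\omega-R\,Xz\cdot(e^{sX}\xi-\omega)=Rz\cdot X\omega+O(1).
\]
Its higher derivatives are $O(R|Xz||X\xi|)=O(1)$. Integration by parts and Cauchy--Schwarz give
\[
|Vf(\omega,z)|^2\lesssim L^{-M'}R^{-\frac{n-1}2}\int_{|\xi-\omega|\le2R^{-1/2}}|f|^2\,d\sigma
\]
for any $M'$. For each $\omega$, the admissible $z$ have measure $O(\kappa^{n-1})$. Integrating gives the bound $L^{n-1-M'}I_a(f)$.
\end{proof}

\begin{lemma}\label{geometry}
Let $l=(\omega,z)$ and $l'=(\omega',z')$ be horizontal.
\begin{enumerate}
\item[(a)] If $1/2\le|x|\le1$, then $\nu\{g:\dist(gx,l)\le\kappa\}\lesssim\kappa^m$.
\item[(b)] Let $\mathcal J(l,l')$ be the set of radii $|x|\le1$ of those points $x$ for which some $g\in G$ satisfies
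\[
\dist(x,l)\le\kappa,\qquad\dist(x,gl')\le\kappa,\qquad\delta\le|\omega-g\omega'|\le20\delta .
\]
Then $|\mathcal J(l,l')|\lesssim\kappa/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $x_1=gx$ and $e^Xx_1$ are both within $\kappa$ of $l$, with $|X|\le c$. By \eqref{hor} and $\omega\cdot X\omega=0$, we have $|\omega\cdot Xx_1|\lesssim\kappa$. Therefore
\[
\tfrac12|Xx_1|\le|e^Xx_1-x_1|\le2\kappa+|\omega\cdot(e^Xx_1-x_1)|\le C\kappa+Cc|Xx_1| .
\]
So $|Xx_1|\lesssim\kappa$, and \eqref{orbit} applies.

(b) Write $\omega_1=g\omega'$, $z_1=gz'$ and
\begin{equation}\label{meet}
x=z+t\omega+e=z_1+t_1\omega_1+e_1,\qquad|e|,|e_1|\le\kappa .
\end{equation}
Then $|z-z_1|+|\omega-\omega_1|\lesssim\delta$. Apply Lemma \ref{sard} to the function $|x|$ on the definable set of all such tuples $(x,g,\omega_1,z_1,t,t_1,e,e_1)$. It suffices to show that $\int|\dot x|\lesssim\kappa/\delta$ along any $C^1$ curve in this set with monotone coordinates.

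Along such a curve put $X=\dot gg^{-1}\in\mathfrak g$, so that $\dot\omega_1=X\omega_1$ and $\dot z_1=Xz_1$. Monotonicity gives
\[
\int|X|\lesssim1,\qquad\int(|X\omega_1|+|Xz_1|)\lesssim\delta,\qquad\int(|\dot e|+|\dot e_1|)\lesssim\kappa .
\]
Consequently $\Theta=|X\omega|+|Xz|+|X\omega_1|+|Xz_1|+\kappa|X|$ satisfies $\int\Theta\lesssim\delta$.

Let $y=z_1+t_1\omega_1=z+t\omega+e-e_1$. Since $l$ and $gl'$ are horizontal, $|\omega\cdot Xy|+|\omega_1\cdot Xy|\lesssim\kappa\Theta$. Differentiating \eqref{meet} gives
\[
\dot t\,\omega+\dot e=Xy+\dot t_1\omega_1+\dot e_1 .
\]
Take the inner product with $\omega-(\omega\cdot\omega_1)\omega_1$. This vector has length $\approx\delta$, is orthogonal to $\omega_1$, and has inner product $\approx\delta^2$ with $\omega$. We get
\[
\delta^2|\dot t|\lesssim\kappa\Theta+\delta(|\dot e|+|\dot e_1|).
\]
Hence $\int|\dot x|\le\int(|\dot t|+|\dot e|)\lesssim\kappa/\delta$.
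\end{proof}

\subsection{Proof of Proposition \ref{bil}}
Normalize $\|f_1\|_2=\|f_2\|_2=1$ and fix $(a_1,a_2)\in\mathcal W_\delta$. Write
\[
F_i=E(a_if_i),\quad I_i=I_{a_i}(f_i),\quad\mu_i=\mu^\sharp_{f_i},\quad M_i(x)=\mu_i(\mathcal L_{a_i}(x)).
\]
Let $A=\{1/2<|x|\le1\}$. The invariance of $\mu_i$ and Lemma \ref{geometry}(a) give
\begin{equation}\label{mult}
M_i(x)\le\int\nu\{g:\dist(gx,l)\le\kappa\}\,d\mu_i(l)\lesssim L^mR^{-m/2},\qquad x\in A .
\end{equation}
By \eqref{cap}, $I_i\lesssim\delta^m=r^{m/2}R^{-m/2}$. So the error terms $r^{-M}I_i$ in Lemmas \ref{refined} and \ref{horizontal} are $O(r^{-1}R^{-m/2})$.

By H\"older's inequality,
\[
\int|F_i|^{q_1}\le\Bigl(\int|F_i|^2\Bigr)^{\frac m{n+m-1}}\Bigl(\int|F_i|^{q_*}\Bigr)^{\frac{n-1}{n+m-1}}
\]
on any set. Let $Y\subset A$, and suppose that $|x|\in\mathcal J$ for all $x\in Y$. Then \eqref{radial} and Lemmas \ref{refined} and \ref{horizontal} give
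\begin{equation}\label{holder}
\int_{RY}|F_i|^{q_1}\lesssim r^{C\eps}|\mathcal J|^{\frac m{2(n+m-1)}}\Bigl(R^{m/2}\sup_YM_i+r^{-1}\Bigr)^{\frac2{n+m-1}}I_i .
\end{equation}
In particular, by \eqref{mult}, $\int_{RA}|F_i|^{q_1}\lesssim r^{C\eps}I_i$.

For $i=1,2$ let $Y_i=\{x\in A:M_i(x)\le r^{-1/8}R^{-m/2}\}$. On $RY_i$, the estimate \eqref{holder} for $F_i$ gains a fixed power of $r$.

Now let $x\in Y_3=A\setminus(Y_1\cup Y_2)$. Let $\mathcal P_x$ be the set of pairs of lines that both pass within $\kappa$ of $x$ and whose directions are between $\delta$ and $20\delta$ apart. It contains $\mathcal L_{a_1}(x)\times\mathcal L_{a_2}(x)$. By invariance of each $\mu_i$,
\[
r^{-1/4}R^{-m}\le\iint(\nu\times\nu)\{(g,g'):(gl,g'l')\in\mathcal P_x\}\,d\mu_1(l)\,d\mu_2(l').
\]
The integrand is $O(\kappa^{2m})$ by Lemma \ref{geometry}(a), and it vanishes unless $|x|\in\mathcal J(l,l')$. Thus $|x|$ lies in
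\[
\mathcal J=\Bigl\{s\in[0,1]:\iint1_{\mathcal J(l,l')}(s)\,d\mu_1\,d\mu_2\ge C^{-1}r^{-1/4}L^{-2m}\Bigr\}.
\]
By Markov's inequality and Lemma \ref{geometry}(b),
\[
|\mathcal J|\lesssim r^{1/4}L^{2m}\kappa/\delta=L^{2m+1}r^{-1/4}.
\]
So \eqref{holder} gains a fixed power of $r$ on $RY_3$ as well.

Apply Cauchy--Schwarz on each of the three sets and take $\eps$ small. For some $c>0$,
\[
\int_{A_r}|F_1F_2|^{q_1/2}\lesssim r^{-c}(I_1I_2)^{1/2}.
\]
Finally, $\sum_{\mathcal W_\delta}(I_1I_2)^{1/2}\lesssim1$ by bounded overlap. \qed

\section{Proof of Theorem \ref{main}(b) and (c)}\label{sec:suff}

\subsection{From the sphere to the cone}
We use the slicing argument of \cite{Ni,Sh}. Suppose \eqref{sphere} holds with $q\ge\max(2,p')$. For invariant $f$ put $f_s(\omega)=f(s\omega)$, so that
\[
\mathcal Cf(t,x)=\int_1^2e^{its}Ef_s(sx)s^{n-2}\,ds .
\]
Hausdorff--Young in $t$, followed by Minkowski's and H\"older's inequalities, gives
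\[
\|\mathcal Cf\|_q\lesssim\Bigl(\int_1^2\|Ef_s\|_q^{q'}ds\Bigr)^{1/q'}\lesssim\Bigl(\int_1^2\|f_s\|_p^{q'}ds\Bigr)^{1/q'}\lesssim\|f\|_p .
\]
So it suffices to prove \eqref{sphere}.

Proposition \ref{edge} with $\delta=\delta_0$, a partition of unity and H\"older's inequality give \eqref{sphere} for $q>q_2$, $p\ge q'$. This finishes the case $m=n-1$.

From now on let $k=n-1-m\ge1$. It suffices to prove \eqref{sphere} on the open segment
\[
\mathcal K=\{(1/p,1/q):D(p,q)=0,\ q_0<q<q_2\},
\]
unconditionally for $q\ge q_1$, and using \eqref{R} for $q<q_1$. Larger $p$ then follow by H\"older's inequality. The case $q=q_2$, $p>q_2'$ follows by interpolation in $q$ with $p$ fixed.

The segment $\mathcal K$ lies in the interior of the triangle $q'\le p\le q$. It passes through $(p,q)=(2,q_1)$, and its endpoints are $(q_2',q_2)$ and $(q_0,q_0)$. All interpolation below takes place in the spaces $L^p(\Sp/G)$.

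\subsection{The two endpoints}
The set of $(1/p,1/q,\theta)$ with $q\ge2$ for which $\mathbf B(p,q,\theta)$ holds is convex, by bilinear complex interpolation.

Proposition \ref{edge} and \eqref{linear} give $\mathbf B(q',q,0)$ for $q>q_2$. Interpolating with $\mathbf B(2,2,1)$ gives $\mathbf B(q_2',q_2,\eps)$ for every $\eps>0$.

We next show that \eqref{R} implies $\mathbf B(q_0,q_0,\eps)$ for every $\eps>0$. After rescaling, \eqref{R} gives $\|\mathcal E_\delta g\|_q\lesssim\delta^{2n/q-(n-1)}\|g\|_q$ for $q>q_0$. On the slab $|t|\le r$, the $L^2\to L^2$ norm of $\mathcal E_\delta$ is $O(r^{1/2})$. Interpolating with $q$ close to $q_0$, we get
\[
\|\mathcal E_\delta g\|_{L^{q_0}(|t|\le r)}\lesssim(r/\delta)^\eps\|g\|_{q_0}.
\]
For $\delta\ge\delta_1:=\delta_0r^{-1/2}$, the constant is $O(r^{2\eps})$. For $\delta<\delta_1$ we have $|h_\delta-h_{\delta_1}|\lesssim1/r$. Expanding $e^{it(h_\delta-h_{\delta_1})}$ in its power series reduces this case to $\delta=\delta_1$. (Such comparisons of phases appear in \cite{Ta,Ch}.) Thus \eqref{linear} holds at $(q_0,q_0)$ for every $\theta>0$.

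\subsection{Summation}
Interpolate Proposition \ref{bil} with these endpoint bounds. At each point of $\mathcal K$ with $q\ge q_1$, and given \eqref{R} at every point of $\mathcal K$, we obtain $\mathbf B(p,q,\theta)$ for some $\theta<0$. Interpolating with \eqref{trivial}, with a small weight on the latter, extends this to an open neighbourhood $\mathcal O$ of those points. We take $\mathcal O$ inside $\{2<q<4\}$, which is possible since $q_2\le4$. Summing over dyadic $r$ gives, in $\mathcal O$,
\[
\Bigl(\sum_{\mathcal W_\delta}\|E(a_1f)E(a_2f)\|_{L^{q/2}(\R^n)}^{q/2}\Bigr)^{2/q}\lesssim\delta^{2D(p,q)}\|f\|_p^2 .
\]
The products have Fourier support in balls of radius $O(\delta)$ about $2e_{a_1}$, whose doubles have bounded overlap. For such functions, $\|\sum H_i\|_s^s\lesssim\sum\|H_i\|_s^s$ when $1\le s\le2$ \cite[Lemma 6.1]{TVV}. Therefore
\begin{equation}\label{onescale}
\Bigl\|\sum_{\mathcal W_\delta}E(a_1f)E(a_2f)\Bigr\|_{q/2}\lesssim\delta^{2D(p,q)}\|f\|_p^2\quad\text{in }\mathcal O .
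\end{equation}

It suffices to bound $E(a_0f)$ for a $\delta_0$-bump $a_0$. For each $\delta=2^{-j}\delta_0$, take a boundedly overlapping partition of unity by $\delta$-bumps. Let $P_\delta(\xi,\xi')=\sum a(\xi)a'(\xi')$, summed over the pairs of its members with centres at most $12\delta$ apart. Then $P_\delta=1$ for $|\xi-\xi'|\le11\delta$ and $P_\delta=0$ for $|\xi-\xi'|>13\delta$. Hence, for $\xi\ne\xi'$,
\[
a_0(\xi)a_0(\xi')=\sum_\delta a_0(\xi)a_0(\xi')P_\delta(1-P_{\delta/2}).
\]
Expanding $P_\delta$ and $1-P_{\delta/2}$ in the two partitions writes the term of scale $\delta$ as $\sum_{\mathcal W_\delta}a_1(\xi)a_2(\xi')$ for a Whitney family $\mathcal W_\delta$. Thus
\[
E(a_0f)^2=\sum_\delta\sum_{\mathcal W_\delta}E(a_1f)E(a_2f).
\]

Fix $(1/p,1/q)\in\mathcal K\cap\mathcal O$, and let $f$ be the indicator of an invariant set $\Omega$. We use Bourgain's summation trick. Apply \eqref{onescale} at the points $(1/p\pm\eps,1/q)$, where $D=\mp k\eps$. This gives
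\[
\|E(a_0f)\|_q^2\lesssim\sigma(\Omega)^{2/p}\sum_\delta\min_\pm\bigl(\sigma(\Omega)\delta^{-k}\bigr)^{\pm2\eps}\lesssim\sigma(\Omega)^{2/p}.
\]
So the restricted type estimate holds at every point of $\mathcal K\cap\mathcal O$, which is open in $\mathcal K$. Along $\mathcal K$ both exponents vary, and $p<q$. Marcinkiewicz interpolation gives the strong type throughout $\mathcal K\cap\mathcal O$. This proves (b) and (c). \qed

\section{Proof of Theorem \ref{main}(a)}

For a smooth radial bump $f\ge0$, stationary phase gives $|\mathcal Cf|\gtrsim|x|^{-(n-1)/2}$ when $|x|$ is large and $|t+|x||\le c$. Hence $q>q_0$.

For $f=1_{\{1\le|\xi|\le1+\eps\}}$ we have $|\mathcal Cf|\gtrsim\eps$ when $|x|\le c$ and $|t|\le c/\eps$. Hence $\eps^{1-1/q}\lesssim\eps^{1/p}$, which means $q\ge p'$.

The other two conditions are automatic if $m=n-1$ or $q=\infty$. So let $k=n-1-m\ge1$ and $q<\infty$. We adapt the Knapp-type examples of \cite{MO}.

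Let $O\subset\Sp$ be an orbit of dimension $m$. Let $f$ be the indicator of the set of $1\le|\xi|\le2$ for which $\xi/|\xi|$ is within geodesic distance $\delta$ of $O$. Then $f$ is invariant and $\|f\|_p\approx\delta^{k/p}$. Near a point of $O$, take Fermi coordinates $\Xi(u,v)$ on $\Sp$, so that $|v|$ is the distance to $O$. Let $a\ge0$ be a fixed smooth cutoff with small support, equal to $1$ near $\Xi(0,0)$. Since smooth compactly supported multipliers are bounded on $L^q$,
\[
\|\mathcal C(a(\xi/|\xi|)f)\|_q\lesssim\|\mathcal Cf\|_q .
\]

Consider the points
\[
x=\rho\,\Xi(u_0,0)+x'',\qquad|u_0|\le c,\quad\delta^{-1}\le\rho\le c\delta^{-2},\quad|x''|\le c\delta^{-1},
\]
where $x''$ is orthogonal to $\Xi(u_0,0)$ and to the tangent space of $O$ at that point. These are tubular coordinates about the cone over $O$, with volume element $\approx\rho^m\,d\rho\,du_0\,dx''$.

For $|v|\le\delta$, the function $u\mapsto x\cdot\Xi(u,v)/\rho$ is uniformly concave on the support of $a$. It has one critical point, close to $u_0$ and equal to $u_0$ when $v=0$. Let $\Phi(x,v)$ be the critical value of $x\cdot\Xi(\cdot,v)$. Then
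\[
\Phi(x,0)=\rho,\qquad|\nabla_v\Phi(x,0)|\lesssim|x''|,\qquad|\nabla_v^2\Phi|\lesssim\rho,
\]
so $|\Phi(x,v)-\rho|\lesssim c$. By stationary phase, the $u$-integral at radius $s=|\xi|$ equals
\[
e^{is(t+\Phi)}e^{-i\pi m/4}\rho^{-m/2}\bigl(A+O(\rho^{-1})\bigr),\qquad 0<A\approx1 .
\]
For $|t+\rho|\le c$ with $c$ small, there is no cancellation in $s$ or $v$. Hence $|\mathcal C(af)(t,x)|\gtrsim\delta^k\rho^{-m/2}$, and \eqref{cone} forces
\[
\delta^{k(q-1)}\int_{\delta^{-1}}^{c\delta^{-2}}\rho^{m-mq/2}\,d\rho\lesssim\delta^{kq/p}.
\]
The range $\rho\approx\delta^{-2}$ gives $\delta^{qD(p,q)}\lesssim1$, so $D(p,q)\ge0$. At $(p,q)=(q_2',q_2)$ the inequality reads $\log(1/\delta)\lesssim1$, which is false. This proves (a).

Finally, \eqref{sphere} forces $q>q_0$, as one sees by taking $f=1$. If also $q\ge p'$, it implies \eqref{cone} by Section \ref{sec:suff}, and hence \eqref{range}. \qed

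\end{document}
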